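\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Fate of the Luttinger Liquid on a Square Fermi Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study weakly interacting fermions with a square Fermi surface, keeping
the ends of its flat faces. Our results are proved for the full one-loop
(parquet) equation. A sum rule shows that every bounded flow tends to zero,
so that no bounded vertex is a Luttinger liquid fixed point. The vertex
diverges at a temperature $T_c>0$ for every forward scattering potential,
however short its range in momentum space, and for an open dense set of all
interactions. For a repulsive potential the density wave susceptibility
diverges, and the exponent of $T_c$ is within a constant factor of its mean
field value, uniformly in the length of the faces. Above $T_c$, the density
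wave and Cooper channels cancel to all leading logarithmic orders, up to
terms exponentially small in the distance from the corners.
\end{abstract}
\maketitle

%
%INTRODUCTION
%

A Fermi surface with flat faces is the most obvious place to look for a
Luttinger liquid in two dimensions, since the motion of the electrons on each
face is one-dimensional. Mattis \cite{Mattis}, Hlubina \cite{Hlubina} and
Luther \cite{Luther} bosonized such models. Hlubina took a potential whose
range $q_0$ in momentum space is small compared with the length $\Lambda$ of
a face. He found that the charge density wave (CDW) and Cooper diagrams cancel
at one loop, which suggests a line of fixed points. He neglected the corners,
and singled this out as the uncontrolled step of his argument. Numerical
solutions of the one-loop equations for momentum independent bare vertices
later showed a flow to strong coupling \cite{ZYD,DAD}. These calculations
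leave open what happens for $q_0\ll\Lambda$, where the corners involve a
vanishing fraction of the electrons. They also leave open whether some other
interaction gives a Luttinger liquid. Here we answer both questions
analytically at the one-loop level.

%
%MODEL
%

We start from the Hamiltonian of Ref.~\cite{Hlubina},
\begin{equation}
H=\sum_{\bf p}\epsilon_{\bf p}c^\dagger_{\bf p}c_{\bf p}
+\frac{1}{2\Omega}\sum_{{\bf p},{\bf p}',{\bf q}}V({\bf q})\,
c^\dagger_{{\bf p}+{\bf q}}c^\dagger_{{\bf p}'-{\bf q}}c_{{\bf p}'}c_{\bf p},
\qquad \epsilon_{\bf p}=v_F(|p_x|+|p_y|).
\label{H}
\end{equation}
As in Refs.~\cite{Hlubina,ZYD,DAD}, the Fermi surface is held fixed, i.e.\
$\epsilon_{\bf p}$ is the renormalized dispersion. Unless half filling is
mentioned, the Fermi surface stays farther than $q_0$ from the zone boundary.

Call two opposite faces $R$ and $L$, and let $k\in I=[0,\Lambda]$ be the
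momentum component parallel to them. Let $\gamma(12;34)$ be the coefficient of
$c^\dagger_1c^\dagger_2c_4c_3$, with odd labels on $R$ and even labels on $L$.
It is defined for $k_1+k_2=k_3+k_4$, vanishes unless all $k_i\in I$, and is
Hermitian, $\gamma(34;12)=\gamma(12;34)^*$. We write
\[
q=k_1-k_3,\qquad P=k_1+k_2,\qquad K=k_1-k_4 .
\]
The scaling variable is $\xi=\ln(E_0/T)/(4\pi^2v)$, where $v$ is the speed on
the Fermi surface and $E_0$ is a cutoff. The leading logarithms are summed by
the parquet equation \cite{ZYD,DAD}
\begin{equation}
\frac{d\gamma(12;34)}{d\xi}=\int dk_5\,
\bigl[\gamma(16;54)\,\gamma(52;36)-\gamma(12;56)\,\gamma(56;34)\bigr]
\equiv(\gamma\#\gamma)(12;34),
\label{flow}
\end{equation}
with $k_6$ fixed in each term by momentum conservation. The first term is the
CDW loop and the second is the Cooper loop. Processes that connect adjacent
faces form a set of measure zero in the loop integrals and do not feed back
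into Eq.~(\ref{flow}) \cite{ZYD,DAD}. The corners enter through the limits of
integration.

For a potential of range $q_0<\Lambda$ there is no backscattering, and
$\gamma(0)=V(q)$ with $V$ real, even and bounded. The choice of
Ref.~\cite{Hlubina} is the step $V(q)=V\Theta(q_0-|q|)$, with dimensionless
coupling $G=\Lambda V/(4\pi^2v)$. We shall also allow an arbitrary bounded
initial vertex.

We extend $\#$ to a symmetric bilinear product. We use the supremum norm
$\|\gamma\|_\infty$ and the norm $\|\gamma\|^2=\int d^3k\,|\gamma|^2$, where
$d^3k=dk_1dk_2dk_3$. Since
$\|\gamma\#\psi\|_\infty\le2\Lambda\|\gamma\|_\infty\|\psi\|_\infty$, the
solution exists on a maximal interval $[0,\xi_c)$ and depends continuously on
$\gamma(0)$. It is continuous in the momenta if $\gamma(0)$ is. If $\xi_c$ is
finite, then $\|\gamma\|_\infty\to\infty$ there, and we call the corresponding
temperature $T_c$. To lowest order the anomalous exponent of the electron,
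averaged over a face, is
\begin{equation}
\eta=\frac{\|\gamma\|^2}{2\Lambda(4\pi^2v)^2}.
\label{eta}
\end{equation}
A Luttinger liquid therefore requires a flow which stays bounded without
tending to zero. We will show the following.

\medskip\noindent
(A) {\it If $\|\gamma(\xi)\|_\infty$ is bounded on $[0,\infty)$, then
$\|\gamma(\xi)\|\to0$. This remains true with spin, with a speed that varies
along the faces, for bounded faces in any dimension, and at half filling.}

\medskip\noindent
(B) {\it One has $\xi_c<\infty$ for every potential $\gamma(0)=V(q)$ with
$\|\gamma(0)\|\ne0$, whatever its sign. Among all continuous initial vertices,
those with $\xi_c=\infty$ are nowhere dense in the supremum norm.}

\medskip\noindent
(C) {\it Let $V(q)\ge0$ be such a potential, of range $q_0<\Lambda/2$, and put
$\xi_0=1/\int V(q)\,dq$. Then the CDW susceptibility at the nesting vector
diverges at $\xi_c$, and $\xi_c$ lies between $\xi_0/2$ and a finite bound
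independent of $\Lambda$. For the step potential,}
\begin{equation}
1.1\,\xi_0<\xi_c\le8\sqrt7\,\xi_0 .
\label{main}
\end{equation}

\noindent
Here $\xi_0$ is the mean field value, obtained by dropping the Cooper loop
and letting $\Lambda\to\infty$.

%
%SUM RULE
%

We begin with (A). For $3=1$ and $4=2$, hermiticity turns both terms of
Eq.~(\ref{flow}) into squares:
\begin{equation}
\frac{d\gamma(12;12)}{d\xi}=\int dk_5\,
\bigl[\,|\gamma(16;52)|^2-|\gamma(12;56)|^2\bigr].
\label{forward}
\end{equation}
Consider the moment $F=\int dk_1dk_2\,u(k_1+k_2)\,\gamma(12;12)$. In the CDW
term we rename $(6,5,2)\to(2,3,4)$, so that $|\gamma(12;34)|^2$ acquires the
weight $u(k_1+k_4)=u(P+q)$. The exchange $(12)\leftrightarrow(34)$ preserves
$|\gamma|^2$ and $P$, and it reverses $q$. Hence
\begin{equation}
\frac{dF}{d\xi}=\int d^3k\,|\gamma|^2
\left[\frac{u(P+q)+u(P-q)}{2}-u(P)\right].
\label{convex}
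\end{equation}
The Cooper loop removes forward scattering weight at $P$, and the CDW loop
returns the same weight at $P\pm q$. The total weight is conserved, as in one
dimension, but every convex moment grows. For $u=P^2$ we obtain the sum rule
\begin{equation}
\frac{dF}{d\xi}=\int d^3k\;q^2|\gamma|^2\equiv D(\xi).
\label{sumrule}
\end{equation}
In particular, a continuous vertex with $\gamma\#\gamma=0$ vanishes
identically.

Suppose now that $\|\gamma\|_\infty\le B$ for all $\xi$. Then $F$ is bounded,
so $\int_0^\infty D\,d\xi<\infty$. By Eq.~(\ref{flow}) $dD/d\xi$ is bounded as
well, and therefore $D\to0$. For any $\delta>0$ we have
$\|\gamma\|^2\le2\delta\Lambda^2B^2+D/\delta^2$, which gives $\|\gamma\|\to0$.
Nothing changes if the labels include spin, summed along with the momenta, or
if $k$ is a vector in a bounded face.

Next, let the speed $v_i$ of state $i$ depend on $k_i$, with a Lipschitz
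constant $v'$ and a lower bound $v_{\min}>0$. Both loops then carry the factor
$w_{56}=2v/(v_5+v_6)$. We insert $w_{12}$ in the definition of $F$. The
bracket in Eq.~(\ref{convex}) is replaced by
\[
w_{14}w_{32}\,\frac{u(P+q)+u(P-q)}{2}-w_{12}w_{34}\,u(P),
\]
and we have
\[
\frac{w_{12}w_{34}}{w_{14}w_{32}}
=1+\frac{(v_1-v_3)(v_2-v_4)}{(v_1+v_2)(v_3+v_4)}\le1+\kappa q^2,
\qquad\kappa=\Bigl(\frac{v'}{2v_{\min}}\Bigr)^2 .
\]
Take $u=e^{\alpha P^2}$ with $\alpha>\kappa$. The mean of $u(P\pm q)$ is at
least $(1+\alpha q^2)u(P)$. Thus $dF/d\xi$ is at least a positive constant
times $D$, and the proof goes on as before.

At half filling, $R$ and $L$ meet at the zone boundary, and an electron can
pass from one to the other with a small momentum transfer. We must then keep
the antisymmetric vertex $\Gamma$ with each leg on either face. Its one-loop
equation is
\begin{equation}
\frac{d\Gamma(12;34)}{d\xi}=\int\! dk_5\,
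\bigl[\Gamma(15;46)\Gamma(26;35)-\Gamma(15;36)\Gamma(26;45)
-\tfrac12\Gamma(12;56)\Gamma(56;34)\bigr].
\label{half}
\end{equation}
Here 5 runs over both faces. The state 6 is fixed by conservation of crystal
momentum and has to lie on the face opposite to 5.

Put $3=1\in R$ and $4=2\in L$. The second term drops out, because it requires
${\bf p}_5={\bf p}_6$. The third term, together with the part of the first
with $5\in L$, reproduces Eq.~(\ref{forward}). What remains is the umklapp
contribution $\int_Rdk_5\,|\Gamma(15;26)|^2\ge0$. Our weights $u$ are
nonnegative, so it can only increase $dF/d\xi$. A bounded flow of $\Gamma$
thus again has $\|\gamma\|\to0$. This proves (A).

%
%INSTABILITIES
%

To prove (B) we must exclude the decay to zero. At fixed $K$ we regard
$\gamma$ as the kernel of a Hermitian operator $Z_K$ from the pair $(3,2)$ to
the pair $(1,4)$. At fixed $P$ it is the kernel of a Hermitian operator $X_P$
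from $(3,4)$ to $(1,2)$. The two loops in Eq.~(\ref{flow}) are the kernels of
$Z_K^2$ and $X_P^2$, so that
\begin{equation}
C(\gamma)\equiv\langle\gamma,\gamma\#\gamma\rangle
=\int dK\,{\rm tr}\,Z_K^3-\int dP\,{\rm tr}\,X_P^3 .
\label{C}
\end{equation}
Differentiating the traces, and writing a dot for $d/d\xi$, we find
\begin{equation}
\frac{d}{d\xi}\|\gamma\|^2=2C,\qquad \dot C=3\|\dot\gamma\|^2,\qquad
\frac{d^2}{d\xi^2}\frac{1}{\|\gamma\|}
=3\,\frac{C^2-\|\gamma\|^2\|\dot\gamma\|^2}{\|\gamma\|^5}\le0 .
\label{concave}
\end{equation}
The last step is the Cauchy--Schwarz inequality for
$C=\langle\gamma,\dot\gamma\rangle$. (A gradient structure of this kind is
known for ladders \cite{Chang}, and the concavity method is due to Levine
\cite{Levine}.) The positive function $1/\|\gamma\|$ lies below each of its
tangents. If $C>0$ at some $\xi_1$, it follows that
\begin{equation}
\xi_c\le\xi_1+\|\gamma(\xi_1)\|^2/C(\gamma(\xi_1)).
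\label{blow}
\end{equation}
If initially $C=0$ and $\|\gamma\#\gamma\|\ne0$, then $C$ becomes positive at
once. In view of the sum rule, {\it every nonzero continuous vertex with
$C\ge0$ has $\xi_c<\infty$}. Since $C$ is odd, this covers at least one of
$\gamma$ and $-\gamma$.

For a potential it is convenient to write $\gamma=\gamma_q(a,b)$, where
$a=(k_1+k_3)/2$ and $b=(k_2+k_4)/2$. With $p=Q-q$, Eq.~(\ref{flow}) reads
\begin{align}
\dot\gamma_Q(a,b)=\int dq\,\Bigl[\,
&\gamma_q(a-\tfrac p2,b-\tfrac p2)\,\gamma_p(a+\tfrac q2,b+\tfrac q2)
\nonumber\\
-\,&\gamma_q(a-\tfrac p2,b+\tfrac p2)\,\gamma_p(a+\tfrac q2,b-\tfrac q2)
\Bigr].
\label{ab}
\end{align}
The map
\begin{equation}
\gamma_q(a,b)\longrightarrow-\gamma_q(a,\Lambda-b)
\label{dual}
\end{equation}
interchanges the two channels. It is an isometry which commutes with $\#$, so
it preserves $C$. On the other hand it takes $V(q)$ into $-V(q)$. Hence $C=0$
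for every potential. The initial slope $S=\gamma(0)\#\gamma(0)$, however, is
not zero. Let $\theta$ be the indicator function of $I$. Substituting
$q=Q/2+s$ in Eq.~(\ref{ab}), we get, for external momenta in $I$,
\begin{equation}
S_Q(a,b)=\int_0^\infty\! ds\,V(s+\tfrac Q2)V(s-\tfrac Q2)\,
\phi_s(a)\phi_s(b),\qquad\phi_s(a)=\theta(a+s)-\theta(a-s).
\label{S}
\end{equation}
This function is continuous, and $S_0(0,0)=\int_0^\Lambda V^2ds>0$. Thus
$\|S\|\ne0$, which proves the first half of (B).

For the second half we construct a small vertex whose norm is amplified as
much as we please. Set $\Lambda=1$ and take $0<\ell\le20^{-4}$. Let $f(K)$ be
continuous and even, with $0\le f\le1$, equal to 1 for $|K|\le\ell/2$ and to 0
for $|K|\ge\ell$. Let $\psi$ be the solution with $\psi(0)=f(K)$. The CDW loop
alone would give
\[
z=\frac{f(K)}{1-(1-|K|)f(K)\,\xi}\le A(\xi)\equiv\frac1{1-\xi}.
\]
In the Cooper loop, a factor $z$ confines $k_5$ to an interval of length
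$2\ell$. The error $y=\|\psi-z\|_\infty$ therefore obeys
\[
y(\xi)\le\int_0^\xi\bigl[\,2\ell A^2+(2A+4\ell A+2y)\,y\,\bigr]\,d\xi' .
\]
As long as $y\le4\ell A^2$, Gronwall's inequality gives
$y\le2\ell A^2e^{12\ell A}$. This is smaller than $4\ell A^2$ up to the point
$\xi_1$ where $A=\ell^{-3/4}$, so the bound holds throughout $[0,\xi_1]$. At
$\xi_1$ we have $y\le A/4$, while $z\ge A/2$ on the set $|K|\le\ell/2$, whose
volume exceeds $\ell/2$. Consequently
\begin{equation}
\|\psi(0)\|_\infty=1,\qquad\|\psi(\xi_1)\|^2\ge\ell^{-1/2}/32 .
\end{equation}
Replacing $\psi(\xi)$ by $g\psi(g\xi)$ and $\xi_1$ by $\xi_1/g$, we can give
$\psi(0)$ any size $g>0$. The norm $\|\psi(\xi_1)\|$ still diverges as
$\ell\to0$.

Now let $\gamma$ be a continuous solution with $\xi_c=\infty$. Momentum
transfers add in Eq.~(\ref{ab}), so $e^{\pm inq}\psi$ are solutions too. The
sum $\gamma+2\cos(nq)\,\psi$ satisfies the flow equation up to cross terms.
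These are integrals of a bounded equicontinuous family of functions against
$e^{\pm inq}$ or $e^{\pm2inq}$, over intervals of bounded length. By the
Riemann--Lebesgue lemma they vanish as $n\to\infty$, uniformly in the momenta
and in $\xi\in[0,\xi_1]$. By Gronwall's inequality, the true solution
$\gamma_n$ with the same initial value exists on $[0,\xi_1]$ for large $n$ and
approaches this sum uniformly. Hence
\[
\|\gamma_n(\xi)\|^2\to\|\gamma(\xi)\|^2+2\|\psi(\xi)\|^2 .
\]
Choosing first $\ell$ small and then $n$ large, we obtain
$\|\gamma_n(\xi_1)\|>\|\gamma_n(0)\|$, although
$\|\gamma_n(0)-\gamma(0)\|_\infty\le2g$.

Let ${\cal U}$ be the set of continuous initial vertices whose norm
$\|\gamma\|$ later exceeds its initial value. This set is open. Each of its
members has $C>0$ at some $\xi$, and therefore $\xi_c<\infty$. We have just
shown that every vertex with $\xi_c=\infty$ lies on the boundary of
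${\cal U}$. The boundary of an open set is nowhere dense, so (B) is proved.

%
%CRITICAL TEMPERATURE
%

The argument above does not control $\xi_c$ for $\Lambda\gg q_0$, since
$\|\gamma(0)\|$ grows with $\Lambda$ while $\|S\|$ does not. The corners might
still become harmless in this limit. We rule this out by means of a comparison
principle.

Write $\gamma\succeq0$ if, for each $q$, $\gamma_q(a,b)$ is a real symmetric
positive semidefinite kernel in $a$ and $b$. Equivalently,
$\gamma_q(a,b)=f_q(a)\cdot f_q(b)$ for some vectors $f_q(a)$ in a real Hilbert
space. A repulsive potential is of this form, with $f_q=\sqrt{V(q)}\,t_q$ and
$t_q(a)=\theta(a-q/2)\,\theta(a+q/2)$. If also
$\psi_p(a,b)=g_p(a)\cdot g_p(b)$, then Eq.~(\ref{ab}) gives
\begin{align}
(\gamma\#\psi)_Q(a,b)&=\frac12\int dq\;\{f_q,g_p\}(a)\cdot\{f_q,g_p\}(b),
\nonumber\\
\{f_q,g_p\}(a)&=f_q(a-\tfrac p2)\otimes g_p(a+\tfrac q2)
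-f_q(a+\tfrac p2)\otimes g_p(a-\tfrac q2).
\label{gram}
\end{align}
Thus $\gamma\succeq0$ and $\psi\succeq0$ imply $\gamma\#\psi\succeq0$. (This
is the positivity of the Lie algebra square used by Hamilton for the Ricci
flow \cite{Hamilton}, from whom we borrow the symbol $\#$.)

The Taylor coefficients of a solution about any point obey
\begin{equation}
(n+1)\,\gamma^{(n+1)}=\sum_{m=0}^n\gamma^{(m)}\#\gamma^{(n-m)},
\label{taylor}
\end{equation}
and the series converges within a distance $1/(2\Lambda\|\gamma\|_\infty)$ of
that point. If two solutions satisfy $\gamma\succeq\psi\succeq0$ at one value
of $\xi$, all their coefficients are ordered in the same way. A positive
semidefinite kernel attains its supremum on the diagonal, so
$\|\psi\|_\infty\le\|\gamma\|_\infty$. Proceeding in steps, we conclude that
{\it the order persists, and $\psi$ exists as long as $\gamma$ does}.

From now on $\gamma(0)=V(q)\ge0$, and $\gamma^{(n)}$ are the coefficients at
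$\xi=0$. Induction in $\gamma(\xi)=\gamma(0)+\int_0^\xi\gamma\#\gamma\,d\xi'$
gives
\begin{equation}
\gamma(\xi)\succeq\sum_{n=0}^N\xi^n\gamma^{(n)}
\qquad\mbox{for all $N$ and all $\xi<\xi_c$}.
\label{partial}
\end{equation}
In particular $\gamma(\xi_1)\succeq\xi_1S$ for any $0<\xi_1<\xi_c$. We may
therefore discard the bare potential and follow the solution with
$\psi(\xi_1)=\xi_1S$.

Consider the two disjoint windows $[0,q_0]$ and $[\Lambda-q_0,\Lambda]$. By
Eq.~(\ref{S}), $S$ vanishes unless $k_1,k_3$ lie in a common window and
$k_2,k_4$ lie in a common window. The flow preserves this property. The part
of $\psi$ with all four momenta in $[0,q_0]$ then obeys Eq.~(\ref{flow}) by
itself, with $\Lambda$ replaced by $q_0$. Its initial value, which we call
$\xi_1\bar S$, is continuous, nonzero and independent of $\Lambda$. Moreover
$C(\bar S)\ge0$, since it is the scalar product of two positive semidefinite
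kernels. This part diverges after a finite interval which does not depend on
$\Lambda$, and $\gamma$ cannot exist longer. This is the uniform bound in (C).

For the step potential we can make the bound explicit. In units $V=q_0=1$,
Eq.~(\ref{S}) becomes
\begin{equation}
\bar S=1-\max(k_1,k_2,k_3,k_4)=\int_0^1dr\,W_r ,
\label{Sbar}
\end{equation}
where $W_r=1$ if all four momenta lie in $[0,r]$, and $W_r=0$ otherwise. In
either channel $W_r$ is the rank one operator built from the indicator function
of an interval. The intervals are nested, and their lengths are
$l_r=(r-|K|)_+$ and $l_r=\min(P,2r-P)_+$, respectively. Here
$x_+=\max(x,0)$. Thus $\langle W_r,W_{r'}\rangle=\frac23\min(r,r')^3$, and
$\|\bar S\|^2=1/15$.

For three windows $r\le r+x\le r''$, the trace of the product is
$l_r^2\,l_{r+x}$. Its integral over $K$ is $r^4/2+2r^3x/3$, and its integral
over $P$ is $r^4/2+[r^4-(r-x)_+^4]/6$. Counting the six orderings, we obtain
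\begin{equation}
C(\bar S)=\iint_{r+x<1}\!dr\,dx\,(1-r-x)\bigl[4r^3x-r^4+(r-x)_+^4\bigr]
=\frac1{210}-\frac1{210}+\frac1{420}.
\end{equation}
Hence $\|\bar S\|^2/C(\bar S)=28$, and Eq.~(\ref{blow}) gives
$\xi_c\le\xi_1+28/\xi_1$. This is trivially true also for $\xi_1\ge\xi_c$.
Taking $\xi_1=\sqrt{28}$ and using $\xi_0=1/2$, we arrive at the upper bound
in Eq.~(\ref{main}).

Let us identify the instability. Scattering of particle-hole pairs at the
nesting vector is described by $M=Z_0$, whose kernel is
$M(k,k')=\gamma_{k-k'}(a,a)$ with $a=(k+k')/2$. It is symmetric and
nonnegative, and its supremum is $\|\gamma\|_\infty$. Applying
$|x-y|^2\le2|x|^2+2|y|^2$ to Eq.~(\ref{gram}), we find the pointwise inequality
\begin{equation}
0\le M[\gamma\#\psi]\le M[\gamma]\,M[\psi]+M[\psi]\,M[\gamma],
\label{M}
\end{equation}
with operator products on the right. In particular $\dot M\le2M^2$.

The CDW vertex ${\cal T}(k)$ and the susceptibility $\chi$ obey \cite{ZYD}
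\[
\dot{\cal T}=M{\cal T},\qquad\dot\chi=\int dk\,{\cal T}^2,\qquad
{\cal T}(0)=1,\qquad\chi(0)=0 .
\]
Let $V_m=\sup V$ and $E(k,k')=V_m{\cal T}(k){\cal T}(k')-M(k,k')$. Then
$E(0)\ge0$ and $\dot E\ge ME+EM$. Since $M\ge0$, $E$ stays nonnegative. It
follows that $\dot{\cal T}\le V_m\dot\chi\,{\cal T}$, and hence
\begin{equation}
\|\gamma(\xi)\|_\infty\le V_m\,e^{2V_m\chi(\xi)} .
\label{chi}
\end{equation}
Therefore $\chi\to\infty$ as $\xi\to\xi_c$.

The lower bounds follow from the same inequalities. Equations (\ref{taylor})
and (\ref{M}) give, by induction,
$M[\gamma^{(n)}]\le2^nM(0)^{n+1}\le V_m(2/\xi_0)^n$. Thus $\xi_c\ge\xi_0/2$,
and
\begin{equation}
\|\gamma(\xi)\|_\infty\le\frac{V_m}{1-2\xi/\xi_0}\qquad(\xi<\xi_0/2).
\label{apriori}
\end{equation}

For the step potential we do better by subtracting the bare vertex. The
difference $h=\gamma-\gamma(0)\succeq0$ obeys $\dot h=S+2\gamma(0)\#h+h\#h$.
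The operator norm of $M(0)$ is at most $1/\xi_0$. The operator $M[S]$ consists
of two copies of the kernel $V^2[q_0-\max(k,k')]$ on $[0,q_0]$. This is $V^2$
times the Green's function of $-d^2/dk^2$ with one Neumann and one Dirichlet
end, so its norm is $(2Vq_0/\pi)^2=(\pi\xi_0)^{-2}$.

Let $\nu$ be the operator norm of $M[h]$. This norm is monotone on nonnegative
kernels. In units $\xi_0=1$, Eq.~(\ref{M}) therefore gives
$\nu(\xi)\le\int_0^\xi(\pi^{-2}+4\nu+2\nu^2)\,d\xi'$. While $\nu$ is bounded,
so is $\chi$, and by Eq.~(\ref{chi}) so is $\gamma$. With
$\rho=(1-1/2\pi^2)^{1/2}$ we find
\begin{equation}
\frac{\xi_c}{\xi_0}\ge\int_0^\infty\frac{d\nu}{\pi^{-2}+4\nu+2\nu^2}
=\frac1{4\rho}\ln\frac{1+\rho}{1-\rho}>1.1 .
\end{equation}
This completes the proof of (C). In terms of the coupling $G$,
Eq.~(\ref{main}) reads
\begin{equation}
0.55\,\frac{\Lambda}{Gq_0}<\ln\frac{E_0}{T_c}\le4\sqrt7\,\frac{\Lambda}{Gq_0}.
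\label{Tc}
\end{equation}

For $V(q)\le0$, the map (\ref{dual}) gives the same bounds with $|V|$ in place
of $V$. The divergent quantity is then the pair susceptibility, in the limit
of small pair momentum along the faces. Pairs with exactly zero momentum can
also scatter to the other two faces, a process not contained in
Eq.~(\ref{flow}).

%
%BOSONIZATION
%

Finally, we determine what remains of the cancellation behind the bosonized
solution. The function $t_q$ is the matrix element of the shift $k\to k+q$
restricted to $I$, i.e.\ of the density operator of one face. The bracket in
Eq.~(\ref{gram}) is the commutator of two such operators. Unrestricted shifts
commute, and this is the cancellation found in Ref.~\cite{Hlubina}.

By Eqs.~(\ref{gram}) and (\ref{taylor}), $\gamma^{(n)}$ is an integral of
products of two nested commutators, one on each face. Each contains $n+1$
shifts by at most $q_0$. Suppose that one of the four external momenta is at a
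distance $d$ or more from both ends of its face. If $(n+1)q_0<d$, no
intermediate momentum on that face can leave $I$, so $\gamma^{(n)}$ vanishes
for $1\le n<d/q_0-1$.

Equation (\ref{partial}) shows that the Taylor series converges on the whole
of $[0,\xi_c)$. It also shows that
$\sum_{n\ge m}\xi^n\gamma^{(n)}\preceq(\xi/\xi')^m\gamma(\xi')$ for
$\xi<\xi'<\xi_c$. For such external momenta, therefore,
\begin{equation}
|\gamma(\xi)-V(q)|\le(\xi/\xi')^{\,d/q_0-1}\,\|\gamma(\xi')\|_\infty .
\label{bulk}
\end{equation}
For $\xi'<\xi_0/2$, the last factor is bounded independently of $\Lambda$ by
Eq.~(\ref{apriori}). Away from the corners the cancellation thus holds to all
leading logarithmic orders with exponential accuracy, but only above $T_c$.

This range is too short for a power law to develop. For the unrenormalized
step potential and $q_0\ll\Lambda$, Eq.~(\ref{eta}) gives
$\eta=G^2q_0/\Lambda$. By Eq.~(\ref{Tc}), the quasiparticle weight of the
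bosonized model at $T_c$ is still
\begin{equation}
(T_c/E_0)^\eta\ge e^{-4\sqrt7\,G}.
\end{equation}
The ratio $q_0/\Lambda$ has dropped out. Reducing it postpones the instability,
but it postpones the Luttinger behavior by the same factor.

%
%CONCLUSIONS
%

We stress that the ends of the faces are essential. If $k$ is taken modulo
$\Lambda$, then $\theta\equiv1$ and $S=0$, and every potential is a fixed point
of Eq.~(\ref{flow}). The sum rule is lost because a circle carries no strictly
convex function. Periodic faces of this kind occur in the modified model solved
exactly by de Woul and Langmann \cite{dWL} and in sliding Luttinger liquids
\cite{VC,MKL}. For a pair of flat faces, a bounded one-loop fixed point with
$\eta>0$ thus exists if the faces close on themselves, and does not exist if
they end.

The closest earlier work is that of Zheleznyak, Yakovenko and Dzyaloshinskii
\cite{ZYD}. They recognized the importance of the ends, and attributed the
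disagreement with bosonization to the approximate commutators of the
densities. They, and later Dusuel, Vistulo de Abreu and Dou\c{c}ot \cite{DAD},
analyzed the possible singularities and found the divergence numerically for
constant bare vertices. We know of no earlier proof of a divergence, of the
absence of fixed points, or of a bound on $T_c$ for $q_0\ll\Lambda$.

The appearance of squares in the flow of forward couplings, as in
Eq.~(\ref{forward}), is familiar from ladders \cite{LBF}. The second half of
(B) is in the spirit of the Kohn--Luttinger effect \cite{KL}. Mastropietro
\cite{Mastropietro} constructed Luttinger fixed points for faces with ends in
a sample of finite width. They are supported on $q=0$, and their exponent
vanishes with increasing width. Equation (\ref{sumrule}) also holds with sums
in place of integrals, and it shows that every fixed point of the discretized
Eq.~(\ref{flow}) has this support.

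Our statements concern the one-loop equation, which describes $G\to0$ at fixed
$G\ln(E_0/T)$. They say nothing about $G$ of order one. The temperature $T_c$
marks the end of the weak coupling regime, and we have not determined the state
below it. At half filling we have proved (A) only. For potentials which change
sign, our bound on $\xi_c$ is not uniform in $\Lambda$. The constants in
Eq.~(\ref{main}) are not claimed to be optimal.

To conclude, we have included the corners in the one-loop theory of the square
Fermi surface. They remove the line of Luttinger fixed points for every bounded
interaction, and they drive every forward scattering potential to strong
coupling. For a repulsive potential the instability is in the CDW channel, and
the competition with pairing changes the mean field exponent only by a bounded
factor, however long the faces are. It remains to be seen whether a finite
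coupling can restore the Luttinger liquid.

%
%REFERENCES
%

\end{document}
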